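\documentclass[11pt]{article}
\usepackage{mathtools,amsthm,amssymb,bm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\W}{W}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\T}{\mathbb T^d}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Cs}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\emax}{\varepsilon_{\max}}
\newcommand{\KLR}{\KL(R^{\bm\nu^m}\,\|\,R^{\bm\mu^m})}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}}

\title{Sharp Stability of Many-Marginal Schr\"odinger Bridges}
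\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how a multi-marginal Schr\"odinger bridge on the flat torus depends on its marginals, uniformly in their number. Yao, Kim and Schiebinger bounded the Kullback--Leibler (KL) divergence between two bridges with $m$ time steps by a Girsanov-type functional plus an error $O(1/m)$, for smooth reference marginals and perturbed marginals bounded above and below. We prove that the divergence equals the minimal Girsanov cost of the perturbed marginals up to a \emph{factor} $1+O(m^{-2})$. There is no additive error, and the perturbed marginals are arbitrary measures of finite entropy. If the reference marginals have only parabolic H\"older regularity $s\in(1,4)$, the factor is $1+O(m^{-s/2})$. All these rates are optimal. For densities bounded above and below, we also show that the divergence is comparable to an explicit squared Hilbert norm of the perturbation. This holds for every $s>1$ and fails for $s<1$.

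The proofs rest on a Schauder estimate for Schr\"odinger potentials that is uniform in the regularization coefficient, and on a deformation argument comparing the actions of two diffusions with the same endpoint marginals.
\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

Given distributions $\bm\mu^m=(\mu_0,\dots,\mu_m)$ at times $0=t_0<\dots<t_m=1$, the multi-marginal Schr\"odinger bridge $R^{\bm\mu^m}$ is the law on paths that has these marginals and is closest to Brownian motion in KL divergence. In trajectory inference it is used to reconstruct dynamics from snapshots of a population~\cite{LZKS}. The true snapshots $\bm\mu^m$ are then replaced by estimates $\bm\nu^m$, and consistency requires $m\to\infty$. One therefore needs bounds on $\KLR$ that do not deteriorate with $m$.

The first such bound is due to Yao, Kim and Schiebinger~\cite[Theorem 1.1]{YKS}. Write $\eps_j=t_j-t_{j-1}$ and $\emax=\max_j\eps_j$. Suppose that $\mu_j=\rho_{t_j}$ for a smooth positive curve of densities on the torus, and that the $\nu_j$ are bounded above and below. They prove
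\begin{equation}\label{eq:YKS}
\begin{gathered}
\KLR\le \mathcal B+O(\emax),\\
\mathcal B\coloneqq\KL(\nu_m\,\|\,\mu_m)+\frac12\sum_{j=1}^m\int_{t_{j-1}}^{t_j}\!\int\Big|\nabla\bar\Phi^\mu_{t_{j-1}}-\nabla\bar\Phi^\nu_t-\frac12\nabla\log\frac{\mu_{j-1}}{\bar\rho^\nu_t}\Big|^2\dd\bar\rho^\nu_t\dd t,
\end{gathered}
\end{equation}
and write the error as $O(1/m)$. Here $\bar\rho^\mu,\bar\rho^\nu$ are the piecewise Wasserstein geodesics through the marginals, and $\nabla\bar\Phi^\mu,\nabla\bar\Phi^\nu$ are their velocities. We replace~\eqref{eq:YKS} by a sharp two-sided estimate, stated precisely in Theorem~\ref{thm:main}.

\paragraph{Main Theorem (informal)}
If $\rho$ is positive and has slightly more than four derivatives in space and two in time, then for every $\bm\nu^m$,
\[
\KLR=\big(1+O(\emax^2)\big)\times\inf\left(\begin{array}{c}\text{Girsanov cost, relative to $\rho$,}\\ \text{of a curve passing through $\bm\nu^m$}\end{array}\right).
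\]
The implied constant does not depend on $\bm\nu^m$ or on the time points, and the exponent $2$ is optimal.

\paragraph{Comparison to prior work}
The bound~\eqref{eq:YKS} is one-sided, and for fixed $m$ it does not tend to zero as $\bm\nu^m\to\bm\mu^m$. Its error constant depends on the density bounds and the kinetic energy of $\bm\nu^m$, and on at least $26$ derivatives of $\rho$. Our estimate is two-sided, vanishes with the perturbation and is uniform in $\bm\nu^m$. With a smaller exponent, it holds down to H\"older continuous drifts. It implies~\eqref{eq:YKS}; see Corollary~\ref{cor:geo}.

The method is also different. In~\cite{YKS} the Schr\"odinger potentials are expanded in $\eps_j$, and the remainder produces the additive error. We use that $\KLR$ is \emph{exactly} a minimal Girsanov cost, relative to the curve $\tilde\rho$ of time marginals of $R^{\bm\mu^m}$. We then carry $\rho$ to $\tilde\rho$ by diffeomorphisms that equal the identity at the times $t_j$. They preserve the constraints on a competitor and change its cost only by a factor.

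\paragraph{Organization of the paper}
The rest of this section fixes the setting and states the results. Section~\ref{sec:reg} proves the estimate for the potentials and Section~\ref{sec:action} the comparison of actions. Section~\ref{sec:proofs} combines them. Appendix~\ref{app:cor} proves the corollaries and the optimality statements, and Appendix~\ref{app:tech} proves two technical lemmas.

\subsection{Preliminaries}\label{sec:prelim}
We work on $\T=\mathbb R^d/2\pi\mathbb Z^d$ with the uniform probability measure ${\rm d}x$, and identify measures with their densities. We write $\K_t=e^{t\Delta/2}$ for the heat semigroup and $\K_t(x-y)$ for its kernel. The set of couplings of $\mu$ and $\nu$ is $\Pi(\mu,\nu)$, and $\W_2^2$ is the optimal transport cost for the squared distance.

\subsubsection{Multi-marginal Schr\"odinger bridges}
Let $W$ be the law of stationary Brownian motion on $\T$. The bridge $R^{\bm\nu^m}$ minimizes $\KL(R\,\|\,W)$ subject to $R_{t_j}=\nu_j$ for $0\le j\le m$. The minimum is finite exactly when every $\nu_j$ has finite entropy, which we always assume.

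Let $\pi^\nu_j$ minimize $\KL(\pi\,\|\,\K_{\eps_j}(x-y)\dd x\dd y)$ over $\Pi(\nu_{j-1},\nu_j)$. The bridge is obtained by gluing the plans $\pi_j^\nu$ into a Markov chain and filling in Brownian bridges~\cite{Leonard,LZKS}. Put $H_j=\KL(\nu_j\,\|\,\mu_j)$. As in~\cite[Section 4.2]{YKS}, the chain rule gives
\begin{equation}\label{eq:chain}
\KLR=\frac{H_0+H_m}2+\sum_{j=1}^m\Big[\KL(\pi_j^\nu\,\|\,\pi_j^\mu)-\frac{H_{j-1}+H_j}2\Big].
\end{equation}

\subsubsection{H\"older spaces}
Let $f=\int f+\sum_{k\ge0}\Lambda_kf$ be a smooth Littlewood--Paley decomposition, where $\Lambda_kf$ has frequencies of size between $2^{k-1}$ and $2^{k+1}$. For $r\in\mathbb R$, the H\"older--Zygmund space $\Cs^r$ has the norm
\[
\|f\|_r=\max\Big\{\Big|\int f\Big|,\ \sup_{k\ge0}2^{kr}\|\Lambda_kf\|_{\infty}\Big\},
\]
where $\|\cdot\|_\infty$ is the supremum norm. For non-integer $r>0$ this is the usual H\"older space. We use the following standard facts; see~\cite[Chapter 2]{BCD} and~\cite[Chapters 5 and 7]{GM}.
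\begin{itemize}
\item[(F1)] For $r>0$, $\Cs^r$ is an algebra, and composition with a smooth function preserves its bounded sets. If $|r|<r'$, then $\|fg\|_r\le C\|f\|_{r'}\|g\|_r$.
\item[(F2)] $\|\K_t\Lambda_kf\|_\infty\le Ce^{-ct4^k}\|\Lambda_kf\|_\infty$ and $\|\nabla^2\Lambda_kf\|_\infty\le C\|\Lambda_k\Delta f\|_\infty$.
\item[(F3)] Let $\rho$ be Lipschitz and bounded below by a positive constant, and let $\nabla\cdot(\rho\nabla u)=f$. Then $\|\nabla u\|_\alpha\le C\|f\|_{\alpha-1}$ for $0<\alpha<1$. If $f=\nabla\cdot F$, then $\|\nabla u\|_{L^{2d}}\le C\|F\|_{L^{2d}}$. The constants depend on $\rho$ only through its lower bound and Lipschitz norm.
\end{itemize}

\subsubsection{Admissible curves}
A pair $(\sigma,w)$, consisting of a weakly continuous curve of probability measures and a Borel vector field, is \emph{admissible} if
\[
\partial_t\sigma_t+\nabla\cdot(\sigma_tw_t)=0\qquad\text{and}\qquad\iint\big(|w_t|^2+|\nabla\log\sigma_t|^2\big)\dd\sigma_t\dd t<\infty .
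\]
The Fisher information $\int|\nabla\log\sigma_t|^2\dd\sigma_t$ means $4\int|\nabla\sqrt{\sigma_t}|^2$, so $\sigma_t$ may vanish or be unbounded. Along an admissible pair the entropy is finite and absolutely continuous, with derivative $\int w_t\cdot\nabla\log\sigma_t\dd\sigma_t$~\cite[Chapter 10]{AGS}.

\subsection{Main results}
Fix $s>1$ with $s\ne4$, fix $M\ge1$, and set
\[
\kappa\coloneqq\min\{s/2,\,2\}.
\]

\begin{assumption}\label{ass}
The probability densities $\rho_t(x)$ are jointly continuous in $(t,x)$. On each interval $(t_{j-1},t_j)$, with time derivatives taken in the weak sense, we have for almost every $t$
\[
\rho_t\ge M^{-1},\qquad\|\rho_t\|_s\le M,\qquad\|\partial_t\rho_t\|_{s-2}\le M,\qquad\text{and, if $s\ge2$,}\quad\|\partial_t^2\rho_t\|_{s-4}\le M .
\]
\end{assumption}

The marginals $\mu_j=\rho_{t_j}$ then satisfy
\begin{equation}\label{eq:data}
\mu_j\ge M^{-1},\qquad\|\mu_j\|_s\le M,\qquad\|\mu_j-\mu_{j-1}\|_{s-2}\le M\eps_j .
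\end{equation}
Conversely, the piecewise linear interpolation of any densities satisfying~\eqref{eq:data} satisfies Assumption~\ref{ass}. So the reference curve can always be built from the marginals alone.

Define $\nabla\Phi_t$ by $\partial_t\rho_t+\nabla\cdot(\rho_t\nabla\Phi_t)=0$; it is bounded by (F3). The \emph{Girsanov cost} of an admissible pair on $[0,1]$, and its minimum under the marginal constraints, are
\begin{align*}
\G(\sigma,w)&\coloneqq\KL(\sigma_1\,\|\,\rho_1)+\frac12\int_0^1\!\!\int\Big|\nabla\Phi_t-w_t-\frac12\nabla\log\frac{\rho_t}{\sigma_t}\Big|^2\dd\sigma_t\dd t,\\
\G_m(\bm\nu^m)&\coloneqq\inf\big\{\G(\sigma,w):\ \sigma_{t_j}=\nu_j\text{ for }0\le j\le m\big\}.
\end{align*}
For smooth curves, $\G(\sigma,w)$ is the KL divergence between the laws of the diffusions with drifts $w+\frac12\nabla\log\sigma$ and $\nabla\Phi+\frac12\nabla\log\rho$, started from $\sigma_0$ and $\rho_0$~\cite[Remark 1.4]{YKS}.

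\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold and let $\mu_j=\rho_{t_j}$. There is $C=C(d,s,M)$ such that, for all time points and all $\bm\nu^m$,
\begin{equation}\label{eq:main}
\frac{\G_m(\bm\nu^m)}{1+C\emax^\kappa}\ \le\ \KLR\ \le\ \big(1+C\emax^\kappa\big)\,\G_m(\bm\nu^m).
\end{equation}
\end{theorem}

Each interpolation of $\bm\nu^m$ gives an explicit upper bound. Wasserstein geodesics give the following.

\begin{corollary}[Geodesic form]\label{cor:geo}
Let $\rho$ be smooth and positive on $[0,1]\times\T$, and let $\emax$ be below a threshold depending only on $\rho$. Then, for every $\bm\nu^m$ and with $C=C(\rho)$,
\begin{equation}\label{eq:geo}
\KLR\le(1+C\emax^2)\bigg[H_m+\frac12\int_0^1\!\!\int\Big|\nabla\bar\Phi_t^\mu-\nabla\bar\Phi^\nu_t-\frac12\nabla\log\frac{\bar\rho_t^\mu}{\bar\rho_t^\nu}\Big|^2\dd\bar\rho^\nu_t\dd t\bigg].
\end{equation}
If also $L\le\nu_j\le L^{-1}$ for all $j$, then~\eqref{eq:YKS} holds with error $C(\rho,L)\big(1+\sum_j\eps_j^{-1}\W_2^2(\nu_{j-1},\nu_j)\big)\emax$.
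\end{corollary}

The right side of~\eqref{eq:geo} is zero when $\bm\nu^m=\bm\mu^m$. The lower bound in~\eqref{eq:main} also proves the limit anticipated in~\cite[Remark 1.4]{YKS}, without any smoothness of the perturbed curve.

\begin{corollary}[Many-marginal limit]\label{cor:limit}
Let the bounds of Assumption~\ref{ass} hold on all of $(0,1)$. Let $\nu_j=\sigma_{t_j}$, where $\sigma$ is a weakly continuous curve of measures of finite entropy. Then $\KLR\to\inf_w\G(\sigma,w)$ as $\emax\to0$. The infimum is $+\infty$ if no pair $(\sigma,w)$ is admissible.
\end{corollary}

Under the density bounds assumed in~\cite{YKS}, the size of the divergence can be read directly from the differences $\delta_j=\nu_j-\mu_j$. In terms of Fourier coefficients, define
\[
D_j\coloneqq\sum_{p\in\mathbb Z^d\setminus\{0\}}\bigg[\min\{1,\eps_j|p|^2\}\big(|\hat\delta_{j-1}(p)|^2+|\hat\delta_j(p)|^2\big)+\frac{|\hat\delta_j(p)-\hat\delta_{j-1}(p)|^2}{\eps_j|p|^2}\bigg]
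\]
and $\|\bm\nu^m-\bm\mu^m\|_*^2\coloneqq\sum_{j=1}^mD_j$. This is a discrete version of $\int_0^1(\|\delta_t\|_{H^1}^2+\|\partial_t\delta_t\|_{H^{-1}}^2)\dd t$.

\begin{theorem}[Bi-Lipschitz stability]\label{thm:lip}
Let $\bm\mu^m$ satisfy~\eqref{eq:data}, and let $0<L\le\nu_j\le L^{-1}$ for all $j$. There is $C=C(d,s,M,L)$ such that, for all time points,
\[
C^{-1}\|\bm\nu^m-\bm\mu^m\|_*^2\ \le\ \KLR\ \le\ C\|\bm\nu^m-\bm\mu^m\|_*^2 .
\]
The upper bound needs only $\nu_j\ge L$, and the lower bound needs only $\nu_j\le L^{-1}$.
\end{theorem}

One might hope that one of the inequalities in~\eqref{eq:main} holds with factor $1$. Neither does, and the exponent $\kappa$ cannot be improved for any $s$.

\begin{proposition}[Optimality]\label{prop:sharp}
Let $t_j=j/m$, where $m=n^2$ and $n$ is a sufficiently large integer. Below, $M$ and $c>0$ do not depend on $m$.
\begin{enumerate}
\item[(i)] Let $s>1$, $s\ne4$. There is a smooth time-independent $\rho$ satisfying Assumption~\ref{ass} such that each of the inequalities
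\[
\KLR\le(1+cm^{-\kappa})\,\G_m(\bm\nu^m),\qquad\G_m(\bm\nu^m)\le(1+cm^{-\kappa})\KLR
\]
fails for some smooth marginals with $\rho/2\le\nu_j\le2\rho$. If $s>4$, any fixed smooth, positive, non-uniform density $\rho$ will do.
\item[(ii)] Let $0<s<1$. There are smooth $\bm\mu^m$ satisfying~\eqref{eq:data} and smooth $\nu_j$ with values in $[\frac14,2]$ such that $\|\bm\nu^m-\bm\mu^m\|_*\le1$ and $\KLR\ge cm^{1-s}$.
\end{enumerate}
\end{proposition}

\begin{rem}[Scope]
At $s=4$ the proof of Theorem~\ref{thm:main} gives $\emax^2\log(e/\emax)$ in place of $\emax^\kappa$. We do not treat Theorem~\ref{thm:main} for $s\le1$, where the drift need not be a bounded function, or Theorem~\ref{thm:lip} at $s=1$. Like the proofs in~\cite{YKS}, ours are for the torus and for reference densities bounded below.
\end{rem}

\paragraph{Regularity when $\eps\to0^+$.}
Consider one time step $[0,\eps]$ with continuous positive marginals $\mu_0,\mu_1$. The optimal plan has density $e^{a_0(x)}\K_\eps(x-y)e^{b_\eps(y)}$, where
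\begin{equation}\label{eq:system}
a_t=\log\K_te^{a_0},\qquad b_t=\log\K_{\eps-t}e^{b_\eps},\qquad a_0+b_0=\log\mu_0,\qquad a_\eps+b_\eps=\log\mu_1 .
\end{equation}
This Schr\"odinger system has a unique continuous solution with $\int a_0=0$~\cite{Leonard,Nutz}. The time marginals of the bridge are $\tilde\rho_t=e^{a_t+b_t}$, and their velocity is $\nabla\tilde\Phi_t$ with $\tilde\Phi_t=(b_t-a_t)/2$.

\begin{theorem}[Uniform Schauder estimate]\label{thm:reg}
Let $0<\eps\le1$, $\mu_i\ge M^{-1}$, $\|\mu_i\|_s\le M$ and $\|\mu_1-\mu_0\|_{s-2}\le M\eps$. There is $C=C(d,s,M)$ such that
\[
\sup_{0\le t\le\eps}\big(\|a_t\|_s+\|b_t\|_s\big)\le C,
\]
and $\tilde\rho$ satisfies Assumption~\ref{ass} on $[0,\eps]$ with $C$ in place of $M$.
\end{theorem}

In the normalization of~\cite{YKS} the potentials are $-\eps b_0$ and $-\eps a_\eps$. They are therefore $O(\eps)$ in $\Cs^s$, with no loss of derivatives.

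\subsection{Existing literature}

\paragraph{Stability of the Schr\"odinger problem.}
Quantitative stability for a fixed regularization coefficient is proved in~\cite{EN,CCL}, among other works. Chiarini, Conforti, Greco and Tamanini bound the KL divergence between two plans using negative Sobolev norms~\cite{CCGT1} or Wasserstein distances~\cite{CCGT2}, with explicit dependence on $\eps$. Applied on each interval, these estimates pay for the distance between $\mu_j$ and $\nu_j$ at every step, and so grow with $m$. To our knowledge, \cite{YKS} is the only earlier stability result that is uniform in $m$.

\paragraph{Diffusion approximations.}
Agarwal, Harchaoui, Mulcahy and Pal~\cite{AHMP} show that a bridge with equal marginals is close in KL divergence to a Langevin diffusion. Mulcahy and Pal~\cite{MP} treat two fixed different marginals. In~\cite{YKS25} the divergence between a gradient diffusion and the bridge through its marginals is shown to be $O(\emax)$. These results compare two measures with the same prescribed marginals. Theorem~\ref{thm:main} compares the cost of every change of marginals under the two measures.

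\paragraph{Schr\"odinger potentials.}
For close smooth marginals, expansions of the potentials in $L^2$ are proved in~\cite[Theorem 1.6]{YKS}, following a formal argument of Mordant~\cite{Mordant}. Regularity estimates uniform in $\eps$ for general marginals are obtained in~\cite{GK}. Theorem~\ref{thm:reg} controls the potentials divided by $\eps$, which is possible because the marginals are $O(\eps)$ apart.

\subsection{Other notation}
Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d,s,M$, and on $L$ when it appears. We fix $\alpha=\frac12\min\{s-1,1\}$, so that $1+2\alpha\le s$. For $f$ of mean zero, $\|f\|_{H^{-1}}^2=\sum_{p\neq0}|p|^{-2}|\hat f(p)|^2$.

\section{Regularity of Schr\"odinger Potentials}\label{sec:reg}

In this section we prove Theorem~\ref{thm:reg}. Set $\ell_i=\log\mu_i$. We have
\[
\ell_1-\ell_0=(\mu_1-\mu_0)\int_0^1\frac{{\rm d}\tau}{(1-\tau)\mu_0+\tau\mu_1},
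\]
and $|s-2|<s$. So (F1) gives
\begin{equation}\label{eq:ell}
\|\ell_i\|_s\le C,\qquad\|\ell_1-\ell_0\|_{s-2}\le C\eps .
\end{equation}

We first record what holds for fixed $\eps$. The kernel satisfies $|\nabla^l\K_\eps|\le C_{l,\eps}\K_\eps$. Hence all derivatives of positive order of $b_0$ and $a_\eps$ are bounded independently of the marginals, and uniformly for $\eps$ in compact subsets of $(0,1]$. In particular $a_0=\ell_0-b_0$ and $b_\eps=\ell_1-a_\eps$ lie in $\Cs^s$. By the Arzel\`a--Ascoli theorem and uniqueness, we also obtain:
\begin{equation}\label{eq:cont}
\text{for fixed $\eps$ and any $r$, the map $(\ell_0,\ell_1)\mapsto(b_0,a_\eps)$ is continuous from $\|\cdot\|_\infty$ to $\|\cdot\|_r$.}
\end{equation}

Let $N=\|\nabla a_0\|_\infty+\|\nabla b_\eps\|_\infty$. Since $\nabla a_t=\K_t(e^{a_0}\nabla a_0)/\K_te^{a_0}$, and similarly for $b_t$, we have $|\nabla a_t|,|\nabla b_t|\le N$. We show that $N$ controls all higher norms, and then that a bound on $N$ improves itself when $\eps$ is small. Below, $C_N$ denotes constants that also depend on $N$ and are nondecreasing in $N$.

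\step{Step 1: a linear estimate.}
With $F_t=\frac12|\nabla a_t|^2$ and $G_t=\frac12|\nabla b_t|^2$, we have
\begin{equation}\label{eq:HJ}
\partial_ta=\tfrac12\Delta a+F,\qquad-\partial_tb=\tfrac12\Delta b+G .
\end{equation}
We claim that, for $1<r\le s$,
\begin{equation}\label{eq:linear}
\sup_t\big(\|a_t\|_r+\|b_t\|_r\big)\le C\Theta,\qquad\Theta\coloneqq1+\sup_t\big(\|F_t\|_{r-2}+\|G_t\|_{r-2}\big).
\end{equation}
Duhamel's formula gives $a_\eps=\K_\eps a_0+I_F$ and $b_0=\K_\eps b_\eps+I_G$, where $I_F=\int_0^\eps\K_{\eps-t}F_t\dd t$ and $I_G=\int_0^\eps\K_tG_t\dd t$. Eliminating $b_\eps$ from the boundary conditions in~\eqref{eq:system}, we find
\begin{equation}\label{eq:elim}
(1-\K_{2\eps})a_0=(\ell_0-\ell_1)+(1-\K_\eps)\ell_1-I_G+\K_\eps I_F .
\end{equation}
Let $\omega_k=\min\{1,\eps4^k\}$. The $k$-th block of each term on the right has supremum norm at most $C\Theta2^{-kr}\omega_k$. For the first term this follows from~\eqref{eq:ell}. For the others it follows from (F2), the bound $\int_0^\eps e^{-ct4^k}\dd t\le C4^{-k}\omega_k$, and the identity $(1-\K_\eps)\ell_1=-\frac12\int_0^\eps\K_t\Delta\ell_1\dd t$.

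On the $k$-th block, $(1-\K_{2\eps})^{-1}=\sum_{l\ge0}\K_{2l\eps}$ has norm at most $C/\omega_k$, again by (F2). Thus $\|\Lambda_ka_0\|_\infty\le C\Theta2^{-kr}$. Duhamel's formula extends this bound to $a_t$, and time reversal gives it for $b_t$. The means are bounded by integrating~\eqref{eq:HJ}, starting from $\int a_0=0$ and $\int b_0=\int\ell_0$. This proves~\eqref{eq:linear}.

For $r=\min\{s,3/2\}$ we have $\Theta\le C(1+N^2)$. If $a,b$ are bounded in $\Cs^r$ with $r>1$, then $F,G$ are bounded in $\Cs^{r-1}$, and~\eqref{eq:linear} bounds $a,b$ in $\Cs^{\min\{s,r+1\}}$. After finitely many iterations,
\begin{equation}\label{eq:CN}
\sup_t\big(\|a_t\|_s+\|b_t\|_s\big)\le C_N .
\end{equation}

\step{Step 2: improving the Lipschitz bound.}
By~\eqref{eq:HJ} and~\eqref{eq:CN}, the difference $a_t-a_0$ has norm at most $C_N$ in $\Cs^{1+2\alpha}$ and at most $C_N\eps$ in $\Cs^{2\alpha-1}$. The same holds for $b_t-b_0$. By interpolation,
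\begin{equation}\label{eq:osc}
\|a_t-a_0\|_{1+\alpha}+\|b_t-b_0\|_{1+\alpha}\le C_N\eps^{\alpha/2}.
\end{equation}
Integrating $\partial_t\tilde\rho+\nabla\cdot(\tilde\rho\nabla\tilde\Phi)=0$ over $[0,\eps]$ gives
\[
-\nabla\cdot(\mu_0\nabla\tilde\Phi_0)=\frac{\mu_1-\mu_0}\eps+\nabla\cdot E,\qquad E=\frac1\eps\int_0^\eps\big(\tilde\rho_t\nabla\tilde\Phi_t-\tilde\rho_0\nabla\tilde\Phi_0\big)\dd t .
\]
By~\eqref{eq:osc}, $\|E\|_\alpha\le C_N\eps^{\alpha/2}$. So (F3) yields $\|\nabla\tilde\Phi_0\|_\infty\le C+C_N\eps^{\alpha/2}$. Now $a_0=\frac12\ell_0-\tilde\Phi_0$ and $b_0=\frac12\ell_0+\tilde\Phi_0$. Using~\eqref{eq:osc} once more, we obtain
\begin{equation}\label{eq:self}
N\le C_0+C_N\eps^{\alpha/2},\qquad C_0=C_0(d,s,M).
\end{equation}

\step{Step 3: a continuity argument.}
Choose $\eps_0=\eps_0(d,s,M)$ so that the last term in~\eqref{eq:self} is at most $1$ whenever $N\le C_0+2$ and $\eps\le\eps_0$. For such $\eps$, the number $N$ cannot lie in $(C_0+1,C_0+2]$.

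The marginals $1-\lambda+\lambda\mu_i$, $0\le\lambda\le1$, satisfy the hypotheses with the same $M$. The corresponding number $N(\lambda)$ is continuous by~\eqref{eq:cont}, and $N(0)=0$. Hence $N(1)\le C_0+1$. For $\eps\in[\eps_0,1]$, the bounds for fixed $\eps$ already give $N\le C$. In both cases~\eqref{eq:CN} proves the first assertion of the theorem.

\step{Step 4: the curve $\tilde\rho$.}
The functions $f=e^a$ and $g=e^b$ are bounded in $\Cs^s$ and bounded below. So is $\tilde\rho=fg$. Moreover $\partial_t\tilde\rho=-\frac12\nabla\cdot(f\nabla g-g\nabla f)$ is bounded in $\Cs^{s-2}$. If $s\ge2$, then
\[
2\,\partial_t(f\nabla g-g\nabla f)=\Delta f\,\nabla g+\Delta g\,\nabla f-f\nabla\Delta g-g\nabla\Delta f
\]
is bounded in $\Cs^{s-3}$ by (F1). Thus $\partial_t^2\tilde\rho$ is bounded in $\Cs^{s-4}$. \qed

\section{Quantitative Stability of the Action}\label{sec:action}

Let $\rho$ be a smooth positive curve of probability densities on $[0,\eps]$, with velocity $\nabla\Phi$. For an admissible pair $(\sigma,w)$, put $z=w-\nabla\Phi$ and $g=\nabla\log(\sigma/\rho)$. Define
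\[
\A^\rho(\sigma,w)\coloneqq\int_0^\eps\!\!\int\Big(\frac12|z|^2+\frac18|g|^2\Big)\dd\sigma_t\dd t,\qquad
\E^\rho(\nu_0,\nu_1)\coloneqq\inf_{\sigma_0=\nu_0,\ \sigma_\eps=\nu_1}\A^\rho(\sigma,w).
\]
The aim of this section is to show that $\E^\rho$ depends very little on the values of $\rho$ between the endpoints.

\begin{theorem}\label{thm:compare}
Let $0<\eps\le1$. Let $\rho^0,\rho^1$ be smooth curves that satisfy Assumption~\ref{ass} on $[0,\eps]$ and agree at $t=0$ and $t=\eps$. For all $\nu_0,\nu_1$ of finite entropy,
\[
\E^{\rho^1}(\nu_0,\nu_1)\le(1+C\eps^\kappa)\,\E^{\rho^0}(\nu_0,\nu_1).
\]
\end{theorem}

\subsection{The dynamic formulation}
The chain rule for the entropy and an integration by parts give $\frac{\rm d}{{\rm d}t}\KL(\sigma_t\,\|\,\rho_t)=\int z\cdot g\dd\sigma_t$. With $H_0=\KL(\sigma_0\,\|\,\rho_0)$ and $H_1=\KL(\sigma_\eps\,\|\,\rho_\eps)$, it follows that
\begin{equation}\label{eq:sym}
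H_0+\frac12\iint\Big|z+\frac g2\Big|^2\dd\sigma_t\dd t=\frac{H_0+H_1}2+\A^\rho(\sigma,w)=H_1+\frac12\iint\Big|z-\frac g2\Big|^2\dd\sigma_t\dd t .
\end{equation}
The last integrand is the one in $\G$.

Let $P^\rho$ be the law of $(X_0,X_\eps)$, where $X_0\sim\rho_0$ and ${\rm d}X_t=(\nabla\Phi_t+\frac12\nabla\log\rho_t)(X_t)\dd t+{\rm d}B_t$. The next lemma is the fluid dynamic formulation of the Schr\"odinger problem~\cite{CGP,GLR}. Appendix~\ref{app:tech} gives a proof in the generality that we need.

\begin{lemma}\label{lem:dyn}
For $\nu_0,\nu_1$ of finite entropy,
\begin{equation}\label{eq:dyn}
\E^\rho(\nu_0,\nu_1)=\min_{\pi\in\Pi(\nu_0,\nu_1)}\KL(\pi\,\|\,P^\rho)-\frac{\KL(\nu_0\,\|\,\rho_0)+\KL(\nu_1\,\|\,\rho_\eps)}2 .
\end{equation}
Moreover $\E^\rho(\K_r\nu_0,\K_r\nu_1)\to\E^\rho(\nu_0,\nu_1)$ as $r\to0^+$. If $\nu_0,\nu_1$ are smooth and positive, the infimum defining $\E^\rho$ is attained by a smooth pair with $\sigma>0$.
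\end{lemma}

\subsection{Two elliptic estimates}
The first estimate controls the distortion caused by moving one density to another. It is also proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:hess}
If $\rho\ge M^{-1}$, $\|\rho\|_s\le M$ and $-\nabla\cdot(\rho\nabla u)=f$, then $\|\nabla^2u\|_\infty\le C\sum_{k\ge0}\|\Lambda_kf\|_\infty$.
\end{lemma}

The second says that transport by a divergence-free field can be reproduced at a cost controlled by the Fisher information. Its constant does not depend on the transported function $h$. This is why Theorem~\ref{thm:main} needs no bounds on $\bm\nu^m$. The use of a stream matrix is familiar from homogenization theory; see, e.g.,~\cite{FP}.

\begin{lemma}\label{lem:flux}
Let $J$ be a smooth vector field with $\nabla\cdot J=0$, and let $h>0$ be smooth. There is a smooth vector field $F$ such that
\[
\nabla\cdot F=\nabla\cdot(hJ),\qquad\int\frac{|F|^2}h\le C_d\,\|J\|_{L^{2d}}^2\int\frac{|\nabla h|^2}h .
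\]
If $J$ and $h$ depend smoothly on parameters, so does $F$.
\end{lemma}

\begin{proof}
Let $\bar J=\int J$ and $A_{il}=\Delta^{-1}(\partial_lJ_i-\partial_iJ_l)$. The matrix $A$ is skew-symmetric and $\sum_l\partial_lA_{il}=J_i-\bar J_i$. The Calder\'on--Zygmund and Morrey inequalities give $\|A\|_\infty+|\bar J|\le C_d\|J\|_{L^{2d}}$.

Let $h_l=(\int h^{-1}\dd x_l)^{-1}$ be the harmonic mean of $h$ in the $l$-th variable, and define
\[
F_l=\sum_iA_{il}\,\partial_ih+\bar J_l\,(h-h_l).
\]
Since $\partial_lh_l=0$ and $A$ is skew-symmetric, $\nabla\cdot F=(J-\bar J)\cdot\nabla h+\bar J\cdot\nabla h=\nabla\cdot(hJ)$.

The first part of $F$ satisfies the required bound pointwise. For the second, fix all variables except $x_l$. On this circle, $h_l$ minimizes $\lambda\mapsto\int(h-\lambda)^2h^{-1}\dd x_l$. Comparing with $\lambda=\min h$, the minimum over the circle, gives
\[
\int\frac{(h-h_l)^2}h\dd x_l\le4\int\big(\sqrt h-\min\sqrt h\big)^2\dd x_l\le C\int|\partial_l\sqrt h|^2\dd x_l .
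\]
Integrating in the remaining variables completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compare}}
By Lemma~\ref{lem:dyn} we may assume that $\nu_0,\nu_1$ are smooth and positive. Let $(\sigma^0,w^0)$ be a smooth minimizer of $\A^{\rho^0}$. We deform it along a flow of Moser type~\cite{Moser}.

\step{Step 1: the deformation.}
Let $f=\rho^1-\rho^0$ and $\rho^\tau=\rho^0+\tau f$ for $\tau\in[0,1]$. Each $\rho^\tau$ satisfies Assumption~\ref{ass}. From now on all functions depend on $(\tau,t,x)$, and we usually omit $\tau$. Define smooth functions $u$ and $\Phi$ of mean zero by
\[
\partial_\tau\rho+\nabla\cdot(\rho\nabla u)=0,\qquad\partial_t\rho+\nabla\cdot(\rho\nabla\Phi)=0 .
\]
Then $u=0$ at $t=0$ and $t=\eps$, and $\|\nabla\Phi\|_\infty\le C$ by (F3).

Put $l=1$ if $s<2$, and $l=2$ otherwise. Since $f$ vanishes at both endpoints, $\|\Lambda_kf_t\|_\infty\le\eps^l\sup_{t'}\|\Lambda_k\partial_t^lf_{t'}\|_\infty$. Lemma~\ref{lem:hess} and Assumption~\ref{ass} therefore give
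\begin{equation}\label{eq:u}
\|\nabla^2u\|_\infty\le C\sum_{k\ge0}2^{-ks}\min\{1,(\eps4^k)^l\}\le C\eps^\kappa .
\end{equation}

\step{Step 2: a commutator identity.}
Suppose that $\partial_\tau\sigma+\nabla\cdot(\sigma Y)=0$. For any smooth vector field $w$, the defect $\mathcal D=\partial_t\sigma+\nabla\cdot(\sigma w)$ satisfies
\begin{equation}\label{eq:comm}
\partial_\tau\mathcal D+\nabla\cdot(\mathcal DY)=\nabla\cdot\Big(\sigma\big[\partial_\tau w-\partial_tY+(Y\cdot\nabla)w-(w\cdot\nabla)Y\big]\Big).
\end{equation}
Indeed, the left side equals
\[
\nabla\cdot\big(\sigma(\partial_\tau w-\partial_tY)\big)+\nabla\cdot\big(Y\,\nabla\cdot(\sigma w)-w\,\nabla\cdot(\sigma Y)\big),
\]
and~\eqref{eq:comm} follows by expanding $\sum_{i,i'}\partial_i\partial_{i'}\big(\sigma(Y_iw_{i'}-w_iY_{i'})\big)=0$.

Apply~\eqref{eq:comm} with $\sigma=\rho$, $Y=\nabla u$ and $w=\nabla\Phi$. We obtain $\nabla\cdot(\rho\,\Omega)=0$, where
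\[
\Omega\coloneqq\nabla\partial_\tau\Phi-\nabla\partial_tu+\nabla^2\Phi\,\nabla u-\nabla^2u\,\nabla\Phi=\nabla\chi-2\nabla^2u\,\nabla\Phi,\qquad\chi\coloneqq\partial_\tau\Phi-\partial_tu+\nabla u\cdot\nabla\Phi .
\]
Thus $\Omega$ is the divergence-free part of a Lie bracket of gradients, as in Otto's computation of the curvature of Wasserstein space~\cite{Otto}. The function $\chi$ solves $\nabla\cdot(\rho\nabla\chi)=2\nabla\cdot(\rho\nabla^2u\,\nabla\Phi)$. By (F3) and~\eqref{eq:u},
\begin{equation}\label{eq:Omega}
\|\rho\,\Omega\|_{L^{2d}}\le C\eps^\kappa .
\end{equation}
No estimate of $\partial_tu$ or $\partial_\tau\Phi$ is needed.

\step{Step 3: the competitor.}
For each $t$, solve $\partial_\tau\sigma+\nabla\cdot(\sigma\nabla u)=0$ starting from $\sigma^0_t$. Since $u$ vanishes at $t=0$ and $t=\eps$, every curve $\sigma^\tau$ joins $\nu_0$ to $\nu_1$. Let $h=\sigma/\rho$ and $g=\nabla\log h$. Apply Lemma~\ref{lem:flux} with $J=\rho\,\Omega$, and set $\xi=F/\sigma$. By~\eqref{eq:Omega} and the lower bound on $\rho$,
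\begin{equation}\label{eq:xi}
\nabla\cdot(\sigma\xi)=\nabla\cdot(\sigma\Omega),\qquad\|\xi\|_{L^2(\sigma)}\le C\eps^\kappa\|g\|_{L^2(\sigma)} .
\end{equation}
Define $z$ by the linear transport equation
\begin{equation}\label{eq:z}
(\partial_\tau+\nabla u\cdot\nabla)z=\nabla^2u\,z-\xi,\qquad z^0=w^0-\nabla\Phi^0,
\end{equation}
and put $w=\nabla\Phi+z$. For this $w$ and $Y=\nabla u$, the square bracket in~\eqref{eq:comm} equals $\Omega-\xi$. So the right side of~\eqref{eq:comm} vanishes. Since $\mathcal D=0$ at $\tau=0$, we get $\mathcal D=0$ for all $\tau$. Hence every pair $(\sigma^\tau,w^\tau)$ is admissible.

\step{Step 4: the cost.}
We have $(\partial_\tau+\nabla u\cdot\nabla)h=0$, and therefore $(\partial_\tau+\nabla u\cdot\nabla)g=-\nabla^2u\,g$. Let $e=\int(\frac12|z|^2+\frac18|g|^2)\dd\sigma$. By~\eqref{eq:z}, \eqref{eq:u} and~\eqref{eq:xi},
\[
\partial_\tau e=\int\Big(z\cdot\nabla^2u\,z-z\cdot\xi-\frac14\,g\cdot\nabla^2u\,g\Big)\dd\sigma\le C\eps^\kappa e .
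\]
Gronwall's inequality and integration in $t$ give $\A^{\rho^1}(\sigma^1,w^1)\le\exp(C\eps^\kappa)\A^{\rho^0}(\sigma^0,w^0)$. As $\eps\le1$, the theorem follows. \qed

\section{Proof of Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

\step{Step 1: piecewise smooth curves.}
Assume that $\rho$ is smooth on each $[t_{j-1},t_j]\times\T$. Write $\E_j^\rho$ for $\E^\rho(\nu_{j-1},\nu_j)$ on the $j$-th interval. Admissible pairs can be restricted and concatenated, so summing the second identity in~\eqref{eq:sym} gives
\begin{equation}\label{eq:Gsum}
\G_m(\bm\nu^m)=\frac{H_0+H_m}2+\sum_{j=1}^m\E_j^\rho .
\end{equation}
Let $\tilde\rho$ be the curve of time marginals of $R^{\bm\mu^m}$. On each interval it is smooth, and its drift $\nabla\tilde\Phi+\frac12\nabla\log\tilde\rho$ equals $\nabla b$. Hence $P^{\tilde\rho}=\pi_j^\mu$ there.

The logarithm of the density of $\pi_j^\mu$ with respect to the heat kernel is a bounded function of $x$ plus a bounded function of $y$. Therefore $\pi_j^\nu$ also minimizes $\KL(\cdot\,\|\,\pi_j^\mu)$ over $\Pi(\nu_{j-1},\nu_j)$. By~\eqref{eq:chain} and Lemma~\ref{lem:dyn},
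\begin{equation}\label{eq:KLsum}
\KLR=\frac{H_0+H_m}2+\sum_{j=1}^m\E_j^{\tilde\rho}.
\end{equation}
By Theorem~\ref{thm:reg}, we can apply Theorem~\ref{thm:compare} to $\rho$ and $\tilde\rho$, in either order. This gives
\begin{equation}\label{eq:local}
(1+C\eps_j^\kappa)^{-1}\E_j^\rho\le\E_j^{\tilde\rho}\le(1+C\eps_j^\kappa)\,\E_j^\rho .
\end{equation}
All terms in~\eqref{eq:Gsum} and~\eqref{eq:KLsum} are nonnegative, so~\eqref{eq:main} follows.

\step{Step 2: approximation.}
Let $\rho$ be a general curve satisfying Assumption~\ref{ass}. On each interval, write it as the linear interpolation of its endpoints plus a remainder. Extend the remainder by odd reflection at the endpoints, and mollify it in time at scale $1/n$ with an even kernel. Then apply $\K_{1/n}$ to the sum. The resulting curves $\rho^n$ are piecewise smooth, have marginals $\K_{1/n}\mu_j$, and satisfy Assumption~\ref{ass} with constant $3M$ for large $n$.

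Since $1+\alpha<s$, we have $\rho^n\to\rho$ in $\Cs^{1+\alpha}$ uniformly in $t$, and $\partial_t\rho^n\to\partial_t\rho$ in $L^2(0,1;\Cs^{\alpha-1})$. By (F3), $\nabla\Phi^n\to\nabla\Phi$ in $L^2(0,1;L^\infty)$. Also $\log\rho^n$ and its gradient converge uniformly. Hence $\sqrt{\G}$ converges uniformly over admissible pairs, and $\G_m(\bm\nu^m)$ converges. The identities~\eqref{eq:sym} pass to the limit as well.

By~\eqref{eq:cont}, the logarithms of the densities of the plans $\pi_j^\mu$ converge uniformly. So the right side of~\eqref{eq:chain} converges, and~\eqref{eq:main} holds for $\rho$. \qed

\subsection{Proof of Theorem~\ref{thm:lip}}
By the approximation just used, we may assume that the $\mu_j$ are smooth. We need two inequalities for probability densities $\beta,\beta'$ bounded above by a constant $\Gamma$:
\begin{equation}\label{eq:bounded}
\|\beta-\beta'\|_{L^2}^2\le2\Gamma\KL(\beta\,\|\,\beta'),\qquad\|\beta-\beta'\|_{H^{-1}}^2\le\Gamma\W_2^2(\beta,\beta').
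\end{equation}
The first is the strong convexity of $x\log x$ on $[0,\Gamma]$. The second is Loeper's inequality~\cite{Loeper}.

\step{Step 1: upper bound.}
Assume $\nu_j\ge L$ and $\|\bm\nu^m-\bm\mu^m\|_*<\infty$. Identify the $j$-th interval with $[0,\eps]$, and set
\[
I_t(f,f')=\Big(1-\frac t\eps\Big)\K_tf+\frac t\eps\,\K_{\eps-t}f' .
\]
Let $\rho'_t=I_t(\mu_{j-1},\mu_j)$, $\sigma_t=I_t(\nu_{j-1},\nu_j)$ and $\zeta_t=\sigma_t-\rho_t'=I_t(\delta_{j-1},\delta_j)$. Then $\sigma_t\ge L$. Since $\|\K_tf-f\|_{s-2}\le Ct\|f\|_s$, the curve $\rho'$ satisfies Assumption~\ref{ass} with exponent $\min\{s,3/2\}$ and constant $C$. In particular its velocity $\nabla\Phi'$ is bounded.

Define $w$ by $\sigma w=\rho'\nabla\Phi'-\nabla\Delta^{-1}\partial_t\zeta$. Then $(\sigma,w)$ solves the continuity equation, and
\[
\sigma(w-\nabla\Phi')=-\nabla\Delta^{-1}\partial_t\zeta-\zeta\nabla\Phi',\qquad\sigma\nabla\log(\sigma/\rho')=\nabla\zeta-\zeta\nabla\log\rho' .
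\]
Using $\sigma\ge L$ and the Poincar\'e inequality, we get
\begin{equation}\label{eq:zeta}
\A^{\rho'}(\sigma,w)\le C\int_0^\eps\big(\|\nabla\zeta_t\|_{L^2}^2+\|\partial_t\zeta_t\|_{H^{-1}}^2\big)\dd t\le CD_j .
\end{equation}
To check the last inequality, fix a Fourier mode $p\neq0$. Put $\lambda=|p|^2/2$, $\omega=\min\{1,\eps|p|^2\}$, $x=\hat\delta_{j-1}(p)$ and $y=\hat\delta_j(p)$. It suffices to use
\[
\int_0^\eps\lambda e^{-2\lambda t}\dd t\le\omega,\qquad|e^{-\lambda(\eps-t)}y-e^{-\lambda t}x|\le|y-x|+\omega(|x|+|y|),\qquad\frac{\omega^2}{\eps|p|^2}\le\omega .
\]
Theorem~\ref{thm:compare}, applied to $\rho'$ and $\tilde\rho$, now gives
\begin{equation}\label{eq:ED}
\E_j^{\tilde\rho}\le CD_j .
\end{equation}
Concatenate the curves $\zeta$ over $[0,1]$. Since $\big|\frac{\rm d}{{\rm d}t}\|\zeta_t\|_{L^2}^2\big|\le2\|\nabla\zeta_t\|_{L^2}\|\partial_t\zeta_t\|_{H^{-1}}$, the bound~\eqref{eq:zeta} and the Poincar\'e inequality imply $\sup_t\|\zeta_t\|_{L^2}^2\le C\sum_jD_j$. Also $H_j\le M\|\delta_j\|_{L^2}^2$. The upper bound follows from~\eqref{eq:KLsum} and~\eqref{eq:ED}.

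\step{Step 2: lower bound on one interval.}
Now assume $\nu_j\le L^{-1}$. On the $j$-th interval, in the notation of~\eqref{eq:system}, the transition kernel of $\pi_j^\mu$ is
\[
Q(x,y)=\K_\eps(x-y)e^{b_\eps(y)-b_0(x)} .
\]
By Theorem~\ref{thm:reg}, $b_\eps$ is $N$-Lipschitz for some $1\le N\le C$. The chain rule gives
\begin{equation}\label{eq:forward}
\KLR=H_0+\sum_{j=1}^mS_j,\qquad S_j\coloneqq\int\KL\big(\pi_j^\nu(\cdot\,|\,x)\,\|\,Q(x,\cdot)\big)\dd\nu_{j-1}(x).
\end{equation}

The measure $Q(x,\cdot)$ is the projection to $\T$ of the probability measure on $\mathbb R^d$ with density proportional to $\exp(-|y-x|^2/(2\eps)+b_\eps(y))$. For $r=4N^2\eps^2$ we have $\nabla^2\K_rb_\eps\le(2\eps)^{-1}I_d$ and $|b_\eps-\K_rb_\eps|\le C$. By the Bakry--\'Emery criterion and the Holley--Stroock perturbation lemma~\cite[Chapter 5]{BGL}, $Q(x,\cdot)$ satisfies a logarithmic Sobolev inequality with constant $C\eps$. The Otto--Villani theorem~\cite{OV} then gives $\W_2^2(\beta,Q(x,\cdot))\le C\eps\KL(\beta\,\|\,Q(x,\cdot))$ for every $\beta$. By joint convexity of $\KL$ and $\W_2^2$,
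\[
\KL(\nu_j\,\|\,\nu_{j-1}Q)\le S_j,\qquad\W_2^2(\nu_j,\nu_{j-1}Q)\le C\eps S_j .
\]
Put $\mathcal N_\eps(f)=\|f\|_{L^2}^2+\eps^{-1}\|f\|_{H^{-1}}^2$. Since $\mu_{j-1}Q=\mu_j$, we have $\nu_{j-1}Q\le(M/L)\mu_j\le C$ and $\nu_j-\nu_{j-1}Q=\delta_j-\delta_{j-1}Q$. So~\eqref{eq:bounded} yields
\begin{equation}\label{eq:NQ}
\mathcal N_\eps(\delta_j-\delta_{j-1}Q)\le CS_j .
\end{equation}

Next we replace $Q$ by $\K_\eps$. Let $Z$ be a centered Gaussian vector with covariance $\eps I_d$. For a test function $\varphi$,
\[
(Q-\K_\eps)\varphi(x)=\mathbb E\Big[\big(\varphi(x+Z)-\varphi(x)\big)\big(e^{b_\eps(x+Z)-b_0(x)}-1\big)\Big].
\]
Since $|b_0-b_\eps|\le C\sqrt\eps$, the second factor is at most $C(\sqrt\eps+|Z|)e^{C|Z|}$ in absolute value. Minkowski's inequality gives
\[
\|(Q-\K_\eps)\varphi\|_{L^2}\le C\min\big\{\sqrt\eps\,\|\varphi\|_{L^2},\ \eps\|\nabla\varphi\|_{L^2}\big\}.
\]
By duality, $\mathcal N_\eps(\delta_{j-1}Q-\K_\eps\delta_{j-1})\le C\eps\|\delta_{j-1}\|_{L^2}^2$. Moreover $\|\delta_j\|_{L^2}^2\le CH_j\le C\KLR$ for every $j$. Combining these bounds with~\eqref{eq:NQ} and summing, we obtain
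\begin{equation}\label{eq:Nsum}
\|\delta_0\|_{L^2}^2+\sum_{j=1}^m\mathcal N_{\eps_j}(\delta_j-\K_{\eps_j}\delta_{j-1})\le C\KLR .
\end{equation}

\step{Step 3: identifying the norm.}
Take $x,y,\omega$ as in Step 1 and $q=e^{-\eps|p|^2/2}$. Then
\[
\frac{|y-qx|^2}{1-q^2}+\frac{|x|^2-|y|^2}2=\frac14\Big[\frac{1-q}{1+q}|x+y|^2+\frac{1+q}{1-q}|y-x|^2\Big].
\]
The ratio $(1-q)/(1+q)$ is comparable to $\omega$, so the right side is at least $c$ times the $p$-th term of $D_j$. On the left, $(1-q^2)^{-1}\le1+(\eps|p|^2)^{-1}$, and the second term telescopes in $j$. Summing over $p$ and $j$ bounds $\|\bm\nu^m-\bm\mu^m\|_*^2$ by a constant times the left side of~\eqref{eq:Nsum}. \qed

\begin{thebibliography}{99}\small
\bibitem{AHMP} M. Agarwal, Z. Harchaoui, G. Mulcahy and S. Pal. Langevin diffusion approximation to same marginal Schr\"odinger bridge. arXiv:2505.07647.
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. 2nd ed., Birkh\"auser, 2008.
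\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{CCL} G. Carlier, L. Chizat and M. Laborde. Displacement smoothness of entropic optimal transport. \emph{ESAIM Control Optim. Calc. Var.} 30, 2024.
\bibitem{CGP} Y. Chen, T. Georgiou and M. Pavon. On the relation between optimal transport and Schr\"odinger bridges: a stochastic control viewpoint. \emph{J. Optim. Theory Appl.} 169, 2016.
\bibitem{CCGT1} A. Chiarini, G. Conforti, G. Greco and L. Tamanini. Gradient estimates for the Schr\"odinger potentials: convergence to the Brenier map and quantitative stability. arXiv:2207.14262.
\bibitem{CCGT2} A. Chiarini, G. Conforti, G. Greco and L. Tamanini. A semiconcavity approach to stability of entropic plans and exponential convergence of Sinkhorn's algorithm. arXiv:2412.09235.
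\bibitem{CE} D. Cordero-Erausquin. Sur le transport de mesures p\'eriodiques. \emph{C. R. Acad. Sci. Paris S\'er. I} 329, 1999.
\bibitem{EN} S. Eckstein and M. Nutz. Quantitative stability of regularized optimal transport and convergence of Sinkhorn's algorithm. \emph{SIAM J. Math. Anal.} 54, 2022.
\bibitem{FP} A. Fannjiang and G. Papanicolaou. Convection enhanced diffusion for periodic flows. \emph{SIAM J. Appl. Math.} 54, 1994.
\bibitem{GLR} I. Gentil, C. L\'eonard and L. Ripani. About the analogy between optimal transport and minimal entropy. \emph{Ann. Fac. Sci. Toulouse Math.} 26, 2017.
\bibitem{GM} M. Giaquinta and L. Martinazzi. \emph{An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}. 2nd ed., Edizioni della Normale, 2012.
\bibitem{GK} R. S. Gvalani and L. Koch. Sparsity and uniform regularity for regularised optimal transport. arXiv:2601.05130.
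\bibitem{LLMST} H. Lavenant, J. Luckhardt, G. Mordant, B. Schmitzer and L. Tamanini. The Riemannian geometry of Sinkhorn divergences. arXiv:2405.04987.
\bibitem{LZKS} H. Lavenant, S. Zhang, Y.-H. Kim and G. Schiebinger. Toward a mathematical theory of trajectory inference. \emph{Ann. Appl. Probab.} 34, 2024.
\bibitem{Leonard} C. L\'eonard. A survey of the Schr\"odinger problem and some of its connections with optimal transport. \emph{Discrete Contin. Dyn. Syst.} 34, 2014.
\bibitem{Loeper} G. Loeper. Uniqueness of the solution to the Vlasov--Poisson system with bounded density. \emph{J. Math. Pures Appl.} 86, 2006.
\bibitem{Mordant} G. Mordant. The entropic optimal (self-)transport problem: limit distributions for decreasing regularization with application to score function estimation. arXiv:2412.12007.
\bibitem{Moser} J. Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.} 120, 1965.
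\bibitem{MP} G. Mulcahy and S. Pal. Diffusion approximations to Schr\"odinger bridges and the convergence of entropic potentials. arXiv:2609.22595.
\bibitem{Nutz} M. Nutz. \emph{Introduction to Entropic Optimal Transport}. Lecture notes, Columbia University, 2021.
\bibitem{Otto} F. Otto. The geometry of dissipative evolution equations: the porous medium equation. \emph{Comm. Partial Differential Equations} 26, 2001.
\bibitem{OV} F. Otto and C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173, 2000.
\bibitem{YKS25} R. Yao, Y.-H. Kim and G. Schiebinger. Convergence rate of the solution of multi-marginal Schr\"odinger bridge problem with marginal constraints from SDEs. arXiv:2507.09151.
\bibitem{YKS} R. Yao, Y.-H. Kim and G. Schiebinger. Quantitative stability of many-marginal Schr\"odinger bridge. arXiv:2604.15191.
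\end{thebibliography}

\appendix
\section{Proof of Corollaries and Optimality}\label{app:cor}

\subsection{Proof of Corollary~\ref{cor:geo}}
Consider the equation $\rho_{t'}(x+\nabla\varphi)\det(I_d+\nabla^2\varphi)=\rho_t$ for $\varphi$ of mean zero. At $t'=t$ and $\varphi=0$, its linearization in $\varphi$ is $\nabla\cdot(\rho_t\nabla\,\cdot\,)$. This operator is invertible between H\"older spaces of mean-zero functions. The implicit function theorem gives a solution
\[
\varphi=(t'-t)\Phi_t+O(|t'-t|^2)
\]
in any fixed $\Cs^r$, uniformly in $t$. For small $|t'-t|$ the function $|x|^2/2+\varphi$ is convex, so $x+\nabla\varphi$ is the optimal map~\cite{CE}. Therefore
\begin{equation}\label{eq:barPhi}
\nabla\bar\Phi^\mu_{t_{j-1}}=\nabla\Phi_{t_{j-1}}+O(\eps_j)\quad\text{in any fixed }\Cs^r .
\end{equation}
The density $\bar\rho_t^\mu$ is the image of $\mu_{j-1}$ under $x+(t-t_{j-1})\nabla\bar\Phi^\mu_{t_{j-1}}$. For small $\emax$ it thus satisfies Assumption~\ref{ass} with $s=5$ and a constant depending only on $\rho$. Apply Theorem~\ref{thm:main} with reference curve $\bar\rho^\mu$ and competitor $(\bar\rho^\nu,\nabla\bar\Phi^\nu)$. This gives~\eqref{eq:geo}. If the competitor is not admissible, then its Fisher information is not integrable, and both the right side of~\eqref{eq:geo} and $\mathcal B$ are infinite.

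For the second assertion we use $\rho$ as the reference curve. Put $\mathcal V=\sum_j\eps_j^{-1}\W_2^2(\nu_{j-1},\nu_j)$. By~\eqref{eq:bounded}, $D_j\le C(1+\eps_j^{-1}\W_2^2(\nu_{j-1},\nu_j))$. Then \eqref{eq:Gsum}--\eqref{eq:local} and~\eqref{eq:ED} give
\[
\KLR-\G_m(\bm\nu^m)\le C\sum_j\eps_j^2D_j\le C(1+\mathcal V)\emax .
\]
On the $j$-th interval, let $\beta=\nabla\bar\Phi^\mu_{t_{j-1}}-\frac12\nabla\log\mu_{j-1}$ and $e_t=\nabla\Phi_t-\frac12\nabla\log\rho_t-\beta$. By~\eqref{eq:barPhi}, $|e_t|+|\nabla e_t|\le C\emax$. Expanding the square and integrating by parts, we get
\[
\G(\bar\rho^\nu,\nabla\bar\Phi^\nu)-\mathcal B=\iint\Big(e_t\cdot(\beta-\nabla\bar\Phi_t^\nu)+\frac12|e_t|^2-\frac12\nabla\cdot e_t\Big)\dd\bar\rho_t^\nu\dd t\le C(1+\sqrt{\mathcal V})\emax .
\]
The last two displays prove the claim. \qed

\subsection{Proof of Corollary~\ref{cor:limit}}\label{app:limit}
We use the following compactness property. A sequence of admissible pairs with bounded action $\A^\rho$ has bounded kinetic energy, so its curves are uniformly $\frac12$-H\"older in $\W_2$. Along a subsequence, the curves $\sigma$ converge uniformly and the momenta $\sigma w$ converge weakly. The functional $(\sigma,J)\mapsto\iint|J|^2/\sigma$ is lower semicontinuous under weak convergence. Applying this to $J=\sigma w-\sigma\nabla\Phi$ and $J=\nabla\sigma-\sigma\nabla\log\rho$, we see that the limit is admissible and that its action is at most the lower limit of the actions.

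By Theorem~\ref{thm:main}, it suffices to find the limit of $\G_m(\bm\nu^m)$. Clearly $\G_m(\bm\nu^m)\le\inf_w\G(\sigma,w)$. Conversely, take partitions with $\emax\to0$ along which $\G_m(\bm\nu^m)$ is bounded, and choose almost minimizing pairs. By~\eqref{eq:sym}, their costs differ from their actions on $[0,1]$ by a fixed constant. These curves agree with $\sigma$ at the time points, so any uniform limit equals $\sigma$. The compactness property gives $\inf_w\G(\sigma,w)\le\liminf\G_m(\bm\nu^m)$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}
Let $\eps=1/m$, and let $\rho$ be smooth, positive and independent of time. By symmetry and uniqueness, $\pi_j^\mu$ has density $f(x)\K_\eps(x-y)f(y)$, where $f=e^{(a_0+b_\eps)/2}$ and $f\K_\eps f=\rho$.

Let $S$ and $T$ be the Markov operators of $\pi_j^\mu$ and $P^\rho$ on $L^2(\rho)$, whose inner product we denote by $\langle\cdot,\cdot\rangle$. With $\psi=\sqrt\rho$, their conjugates $\hat S=\psi S\psi^{-1}$ and $\hat T=\psi T\psi^{-1}$ on $L^2({\rm d}x)$ are
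\begin{equation}\label{eq:ST}
\hat S=e^{-\eps V/2}\K_\eps e^{-\eps V/2},\quad V=\frac1\eps\log\frac{\K_\eps f}f,\qquad\hat T=e^{\eps(\Delta/2-U)},\quad U=\frac{\Delta\psi}{2\psi}.
\end{equation}
Both operators are compact, self-adjoint and nonnegative. As $S$ and $T$ have positive kernels, their norms on mean-zero functions are less than $1$.

\step{Step 1: reduction to an operator inequality.}
We linearize the entropic cost; similar computations appear in~\cite{LLMST,Mordant}. Let $Z\in\{S,T\}$, and let $P$ be the corresponding coupling. Take a smooth $h$ with $\langle h,1\rangle=0$, and put $\varphi=(1\pm Z)^{-1}h$ and $\Psi(x,y)=\varphi(x)\pm\varphi(y)$. These functions are bounded. For small $\eta$, the measure $(1+\eta\Psi)P$ couples $(1+\eta h)\rho$ and $(1\pm\eta h)\rho$. Its divergence from $P$ is
\[
\eta^2\langle h,(1\pm Z)^{-1}h\rangle+O(\eta^3).
\]
The inequality $\KL(\pi\,\|\,P)\ge\eta\int\Psi\dd\pi-\log\int e^{\eta\Psi}\dd P$ gives the same lower bound for every coupling of these marginals.

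Take $\nu_j=(1+(\pm1)^j\eta h)\rho$, and let $X_Z=(1-Z)(1+Z)^{-1}$ on mean-zero functions. By~\eqref{eq:dyn}, \eqref{eq:Gsum} and~\eqref{eq:KLsum}, the expression
\[
\tfrac12\eta^2\big\langle h,(1+mX_Z^{\pm1})h\big\rangle+O(\eta^3)
\]
equals $\KLR$ for $Z=S$, and $\G_m(\bm\nu^m)$ for $Z=T$.

Suppose that $\KLR\le(1+\theta)\G_m(\bm\nu^m)$ for all these marginals, where $\theta>0$. The Poincar\'e inequality gives $c\eps\le X_T\le1$, so $mX_T^{\pm1}\ge c$. Letting $\eta\to0$ with $m$ fixed, we find $X_S^{\pm1}\le(1+C\theta)X_T^{\pm1}$ for both signs. Inversion reverses the order of positive operators, and $1-Z=2(1+X_Z^{-1})^{-1}$. Hence
\[
(1+C\theta)^{-1}(1-T)\le1-S\le(1+C\theta)(1-T),
\]
and therefore
\begin{equation}\label{eq:op}
|\langle h,(S-T)h\rangle|\le C\theta\,\langle h,(1-T)h\rangle\qquad\text{for all }h\in L^2(\rho).
\end{equation}
By Theorem~\ref{thm:main}, this argument applies with some $\theta\le C$, so $1-S$ and $1-T$ are comparable. We may thus exchange $S$ and $T$. It follows that~\eqref{eq:op} also holds if $\G_m(\bm\nu^m)\le(1+\theta)\KLR$ for all these marginals. To prove (i), it remains to show that~\eqref{eq:op} forces $\theta\ge c\eps^\kappa$.

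\step{Step 2: the case $s>4$.}
Fix a non-uniform $\rho$. In this step constants may depend on $\rho$ and on the test function. By Theorem~\ref{thm:reg}, $\log f$ and hence $V$ are bounded in every $\Cs^r$, uniformly in $\eps$. Put $B=\Delta/2$. Taylor expansion of the three factors of $\hat S$ gives the usual formula for symmetric splitting,
\[
\hat S=\sum_{l=0}^3\frac{\eps^l}{l!}(B-V)^l-\frac{\eps^3}{12}[B,[B,V]]-\frac{\eps^3}{24}[V,[V,B]]+O(\eps^4).
\]
Here and below, operators act on a fixed smooth function, and errors are measured in any $\Cs^r$.

We have $\hat S\psi=\psi$ and $(B-V)\psi=(U-V)\psi$. The expansion first gives $U-V=O(\eps)$. Then $(B-V)^2\psi=O(\eps)$, and the expansion improves this to $U-V=O(\eps^2)$.

The operator $[V,[V,B]]$ is a multiplication operator. The operator $[B,[B,V]]$ is symmetric with principal part $\sum_{i,l}\partial_{il}V\,\partial_{il}$, so it equals $\nabla\cdot(\nabla^2V\,\nabla\,\cdot\,)$ plus a multiplication operator. Consequently, for some function $q_\eps$,
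\[
\hat S-\hat T=-\frac{\eps^3}{12}\nabla\cdot(\nabla^2U\,\nabla\,\cdot\,)+q_\eps+O(\eps^4).
\]
Since $(\hat S-\hat T)\psi=0$, we can subtract a vanishing term to cancel $q_\eps$:
\[
\langle h,(S-T)h\rangle=\int h\psi\,(\hat S-\hat T)(h\psi)-\int h^2\psi\,(\hat S-\hat T)\psi=\frac{\eps^3}{12}\int\nabla h\cdot\nabla^2U\,\nabla h\dd\rho+O(\eps^4).
\]
The function $U$ is not constant, because a positive eigenfunction of $\Delta$ is constant. So $\nabla^2U\ne0$ at some point, and the last integral is nonzero for a suitable localized oscillating $h$. For this $h$ we have $\langle h,(1-T)h\rangle\le C\eps$. Thus~\eqref{eq:op} gives $\theta\ge c\eps^2$.

\step{Step 3: the case $1<s<4$.}
Take $\rho=1+\gamma\cos(nx_1)$ with $\gamma=n^{-s}=\eps^{s/2}$. Its $\Cs^s$ norm is bounded uniformly in $n$. On functions of $y=nx_1$, the operators~\eqref{eq:ST} act like those for the density $1+\gamma\cos y$ on the circle, with time step $\eps n^2=1$.

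Write $q_l=e^{-l^2/2}$. The operator $1+\K_1$ is invertible on continuous functions, so the implicit function theorem applies to $f\K_1f=1+\gamma\cos y$. For the rescaled problem it gives
\begin{equation}\label{eq:f}
f=1+\frac{\gamma\cos y}{1+q_1}+O(\gamma^2).
\end{equation}
Hence $e^{-V/2}=f/\psi=1+\frac\gamma2\tanh(\frac14)\cos y+O(\gamma^2)$, while $U=-\frac\gamma4\cos y+O(\gamma^2)$. Up to $O(\gamma^2)$, the coefficient of $e^{2iy}$ in $\hat Se^{iy}$ is therefore
\[
\frac\gamma4(q_1+q_2)\tanh\frac14 .
\]
By Duhamel's formula, the same coefficient in $\hat Te^{iy}$ is
\[
\frac\gamma8\int_0^1e^{-2(1-t)}e^{-t/2}\dd t=\frac\gamma{12}(q_1-q_2)=\frac\gamma4(q_1+q_2)\cdot\frac13\tanh\frac34 .
\]
Strict concavity gives $\tanh\frac14>\frac13\tanh\frac34$. So $\|S-T\|_{\rm op}\ge c\gamma$ for large $n$. On the other hand, \eqref{eq:op} implies $\|S-T\|_{\rm op}\le C\theta$. Thus $\theta\ge c\eps^{s/2}$, and (i) is proved.

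\step{Step 4: proof of (ii).}
Take $\mu_j=\rho$ as in Step 3, now with $0<s<1$. Let $\nu_j=\rho+\delta$ with $\delta=\frac14\cos x_1$. Then $\|\bm\nu^m-\bm\mu^m\|_*^2=2\|\delta\|_{L^2}^2\le1$. The transition kernel $Q$ satisfies $\delta Q=f\,\K_\eps(\delta/\K_\eps f)$. Since $\delta$ is Lipschitz, \eqref{eq:f} gives
\[
\delta Q=\delta\,f\,\K_\eps\Big(\frac1{\K_\eps f}\Big)+O(n^{-1})=\delta\,\big(1+(1-q_1)\gamma\cos(nx_1)\big)+O(\gamma^2+n^{-1}).
\]
As $n^{-1}=o(\gamma)$, we get $\|\delta-\delta Q\|_{L^2}\ge c\gamma$. By~\eqref{eq:forward}, convexity of $\KL$ and~\eqref{eq:bounded}, it follows that $\KLR\ge cm\gamma^2=cm^{1-s}$. \qed

\section{Technical Lemmas}\label{app:tech}

\subsection{Proof of Lemma~\ref{lem:dyn}}
Denote the right side of~\eqref{eq:dyn} by $\E^*$, and the two relative entropies of the marginals by $H_0,H_1$. The coupling $P^\rho$ has a smooth positive density. For a smooth function $\varphi$, let $\varphi_t(x)=\log\mathbb E[e^{\varphi(X_\eps)}\,|\,X_t=x]$. It solves
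\[
\partial_t\varphi_t+\tfrac12\Delta\varphi_t+\big(\nabla\Phi_t+\tfrac12\nabla\log\rho_t\big)\cdot\nabla\varphi_t+\tfrac12|\nabla\varphi_t|^2=0 .
\]
Duality for entropic optimal transport~\cite{Leonard,Nutz} reads
\begin{equation}\label{eq:dual}
\min_{\pi\in\Pi(\nu_0,\nu_1)}\KL(\pi\,\|\,P^\rho)-H_0=\sup_\varphi\Big(\int\varphi\dd\nu_1-\int\varphi_0\dd\nu_0\Big).
\end{equation}
Let $(\sigma,w)$ be an admissible pair joining $\nu_0$ to $\nu_1$. Testing the continuity equation with $\varphi_t$ and integrating by parts gives
\begin{equation}\label{eq:test}
\int\varphi\dd\nu_1-\int\varphi_0\dd\nu_0=\iint\Big(\nabla\varphi_t\cdot\big(z+\tfrac g2\big)-\tfrac12|\nabla\varphi_t|^2\Big)\dd\sigma_t\dd t\le\frac12\iint\big|z+\tfrac g2\big|^2\dd\sigma_t\dd t .
\end{equation}
Together with~\eqref{eq:sym} and~\eqref{eq:dual}, this proves $\E^*\le\E^\rho$.

Suppose that $\nu_0,\nu_1$ are smooth and positive. The Schr\"odinger system for $P^\rho$ shows that the supremum in~\eqref{eq:dual} is attained at a smooth $\varphi$. The optimal plan is the two-time law of the diffusion started from $\nu_0$ with the additional drift $\nabla\varphi_t$. Its marginals $\sigma_t$ are smooth and positive, and they solve the continuity equation with $w=\nabla\Phi+\nabla\varphi_t-g/2$. For this pair~\eqref{eq:test} is an equality, so $\A^\rho(\sigma,w)=\E^*$.

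For general marginals, write
\[
\E^*=\frac{H_0+H_1}2+\min_{\pi\in\Pi(\nu_0,\nu_1)}\Big(\KL(\pi\,\|\,\nu_0\otimes\nu_1)-\int\log\frac{{\rm d}P^\rho}{{\rm d}(\rho_0\otimes\rho_\eps)}\dd\pi\Big).
\]
The minimum is an entropic transport cost with a Lipschitz cost function, so it is weakly continuous in the marginals~\cite[Theorem 3.7]{EN}. The entropy of $\K_r\nu_i$ converges to that of $\nu_i$, by Jensen's inequality and lower semicontinuity. Thus $\E^*(\K_r\nu_0,\K_r\nu_1)\to\E^*(\nu_0,\nu_1)$. Finally, apply the compactness property from the first paragraph of Appendix~\ref{app:limit} to the smooth minimizers for $(\K_r\nu_0,\K_r\nu_1)$. This gives $\E^\rho\le\E^*$. \qed

\subsection{Proof of Lemma~\ref{lem:hess}}
Write $[f]=|\int f|+\sum_k\|\Lambda_kf\|_\infty$, so that $\|f\|_\infty\le[f]\le C\|f\|_\alpha$. Applying (F1) with $r=\pm\alpha/2$ and $r'=\alpha$ to a single block gives
\[
\|\Lambda_l(g\,\Lambda_kf)\|_\infty\le C2^{-|k-l|\alpha/2}\|g\|_\alpha\|\Lambda_kf\|_\infty .
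\]
Summing over $k$ and $l$, we get $[gf]\le C\|g\|_\alpha[f]$.

The equation for $u$ reads $\Delta u=-f/\rho-\nabla\log\rho\cdot\nabla u$. By (F3), $\|\nabla u\|_\alpha\le C\|f\|_{\alpha-1}\le C[f]$. Both $1/\rho$ and $\nabla\log\rho$ are bounded in $\Cs^\alpha$, so $[\Delta u]\le C[f]$. By (F2), $\|\nabla^2u\|_\infty\le C[\Delta u]$. Since $f$ has mean zero, the lemma follows. \qed

\end{document}
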